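\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\xX}{\mathbf{x}}
\newcommand{\yY}{\mathbf{y}}
\newcommand{\zZ}{\mathbf{z}}
\newcommand{\nN}{\mathbf{n}}
\newcommand{\OO}{\mathbf{0}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}

\title[Closed hypersurfaces of small entropy are spheres]{A Short Proof that Closed Hypersurfaces of Small Entropy in $\Real^4$ are Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
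We give a short proof of the theorem of Bernstein and Wang that a closed hypersurface in $\Real^4$ whose entropy does not exceed that of $\Sph^2\times\Real$ is diffeomorphic to $\Sph^3$. No flow is continued past its first singular time, and neither the Willmore conjecture nor the classification of self-shrinkers of small entropy in $\Real^3$ is used.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

For a smooth, properly embedded hypersurface $\Sigma\subset\Real^{n+1}$, the \emph{Gaussian surface area} and the \emph{entropy} of Colding--Minicozzi \cite{CM} are
$$
F[\Sigma]=\int_\Sigma\Phi\,d\mathcal H^n
\quad\mbox{and}\quad
\lambda[\Sigma]=\sup_{\yY\in\Real^{n+1},\,\rho>0}F[\rho\Sigma+\yY],
$$
where $\Phi=(4\pi)^{-n/2}e^{-|\xX|^2/4}$. Hyperplanes have entropy $1$. The numbers $\lambda_k=\lambda[\Sph^k]=\lambda[\Sph^k\times\Real^l]$ were computed by Stone \cite{Stone} and satisfy
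$$
\lambda_1>\tfrac32>\lambda_2>\lambda_3>1.
$$
We call $\Sigma$ \emph{closed} if it is compact, connected and without boundary.\footnote{Connectedness is implicit in \cite{BW}. It is needed, as two distant spheres have entropy close to $\lambda_3$.} Bernstein--Wang \cite{BW} proved that a closed hypersurface in $\Real^4$ of entropy at most $\lambda_2$ is diffeomorphic to $\Sph^3$, and later \cite{BWIso} that it is isotopic to a round sphere. In this article we give a simpler proof of both statements.

\begin{thm}\label{MainThm}
Every closed hypersurface $\Sigma\subset\Real^4$ with $\lambda[\Sigma]\leq\lambda[\Sph^2\times\Real]$ is smoothly isotopic to a round sphere. In particular, it is diffeomorphic to $\Sph^3$.
\end{thm}

The proof in \cite{BW} combines a weak mean curvature flow with surgery. Chodosh--Choi--Mantoulidis--Schulze \cite{CCMS1,CCMS2} gave two further proofs by perturbing the initial data. The second of these, an iterated density drop argument, is the shortest that we know of. All of these proofs work with weak flows through singularities, and all rest on two deep theorems. One is the solution of the Willmore conjecture by Marques--Neves \cite{MN}, which excludes singular self-shrinkers. The other is the classification of self-shrinkers of small entropy in $\Real^3$ \cite{BWTop}, based on Brendle's theorem \cite{Brendle}, which excludes self-shrinkers that split off a line. The more general theory of Chodosh--Mantoulidis--Schulze \cite{CMS} permits both kinds of self-shrinker, but it is considerably longer. It requires eigenvalue bounds, separation estimates based on the parabolic Harnack inequality, and a covering argument coupled to the density drop.

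We need none of these tools. Brakke flows appear only as blow-up limits of classical flows. Theorem \ref{MainThm} is deduced from the following statement about the parallel hypersurfaces $\Sigma^s=\{p+s\,\nN_\Sigma(p):p\in\Sigma\}$.

\begin{thm}\label{GenericThm}
Let $\Sigma\subset\Real^4$ be closed with $\lambda[\Sigma]<\lambda_2$. For almost every $s$ near $0$, the classical mean curvature flow of $\Sigma^s$ becomes strictly convex before its first singular time.
\end{thm}

Here is the idea. Suppose the conclusion fails for a set of $s$ of positive measure, and mark one singular point of each of these flows at its first singular time. Let $\omega(r)$ be the largest measure of a set of parameters whose marked points lie within parabolic distance $r$ of one another. The corresponding flows are disjoint, and this forces them to have the same blow-up at scale $r$. Two consequences follow. First, the marked points lie close to a line in space-time, which gives $\omega(r)\leq4\,\omega(r/2)$. Second, near a curved part of the blow-up the flows sweep out a volume $o(r^4)$. As the spacing between neighboring flows dominates their curvature, this gives $\omega(r)=o(r^2)$. The two estimates are incompatible.

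Several ingredients come from earlier work. The use of a foliation, and Proposition \ref{RigidProp} for smooth self-shrinkers, are from \cite[Section 2]{CCMS2}. Lemma \ref{CrossLem}, and the use of stability in Lemma \ref{SignLem}, appear in \cite{CMS}. Playing the size of a singular set against the rate at which leaves separate is the strategy of \cite{FRS,CMS}; see also \cite{Park}. The pointwise bound in Lemma \ref{VolLem} is Huisken's estimate for $|A|/H$ \cite{Huisken} with another Jacobi field in place of $H$, and is recorded in this form in \cite{CMLevel}. The contribution of this article is Section \ref{SingSec}. There, Egorov's theorem at the first singular time replaces the density drop iteration, and a volume count replaces the spectral separation estimates.

Section \ref{NotationSec} states the standard results that we quote. Section \ref{RigiditySec} concerns self-similar flows that do not cross, and Section \ref{SingSec} applies this to the flows of the $\Sigma^s$. Theorems \ref{MainThm} and \ref{GenericThm} are proved in Section \ref{ProofSec}. Appendix \ref{FrankelApp} contains a direct proof of the Frankel property that we use.

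\section{Notation and Background}\label{NotationSec}

From now on the ambient space is $\Real^4$. Everything in this section is standard.

\subsection{Self-shrinkers}
A \emph{self-shrinker} is a hypersurface whose mean curvature vector $\mathbf H=-H\nN$ satisfies
\begin{equation}\label{SSEqn}
\mathbf H+\tfrac12\xX^\perp=\OO,\qquad\mbox{that is,}\qquad H=\tfrac12\xX\cdot\nN.
\end{equation}
Let $\Sph^k_*$ be the $k$-sphere of radius $\sqrt{2k}$ about the origin, and let $\mathcal L=\Delta-\frac12\xX\cdot\nabla$. For every $\yY\in\Real^4$, equation \eqref{SSEqn} implies the local identities \cite[Theorem 5.2]{CM}
\begin{equation}\label{JacobiEqn}
(\mathcal L+|A|^2)(\yY\cdot\nN)=0\qquad\mbox{and}\qquad(\mathcal L+|A|^2)H=\tfrac12H.
\end{equation}
We quote three results.
\begin{itemize}
\item[(A)] \cite[Theorem 10.1]{CM} A smooth, properly embedded self-shrinker with polynomial volume growth and $H\geq0$ is a hyperplane or a rotation of some $\Sph^k_*\times\Real^{3-k}$.
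\item[(B)] \cite[Lemma 7.7 and Theorem 0.12]{CM} If $\Sigma$ is closed and $\lambda[\Sigma]>1$, then the supremum defining $\lambda[\Sigma]$ is attained. If $\Sigma\neq\Sph^3_*$ is a closed self-shrinker, then there are arbitrarily $C^2$-small normal graphs over $\Sigma$ of strictly smaller entropy.
\item[(C)] \cite{Almgren,Simons} A minimal hypercone $\mathcal C\subset\Real^4$ that is smooth away from $\OO$ and satisfies $\int_{\mathcal C}|A|^2\eta^2\leq\int_{\mathcal C}|\nabla\eta|^2$ for all $\eta\in C_c^\infty(\mathcal C\setminus\{\OO\})$ is a hyperplane.
\end{itemize}

We also use the following consequence of Hopf's boundary point lemma. Call a zero of a function $w$ \emph{nondegenerate} if $\nabla w\neq0$ there.
\begin{itemize}
\item[(D)] If $w$ solves a homogeneous linear second order elliptic equation with smooth coefficients and has no nondegenerate zero, then its zero set is open.
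\end{itemize}
Indeed, otherwise some small coordinate ball in $\{w\neq0\}$ touches the zero set, and the point of contact is a nondegenerate zero.

\subsection{Mean curvature flow}
Let $\{M_t\}_{0\leq t<T}$ be the maximal classical flow of a closed hypersurface. Then $T<\infty$, the $M_t$ are embedded, and flows that start out disjoint remain so. We use Huisken's monotonicity formula and White's local regularity theorem.
\begin{itemize}
\item[(E)] \cite{Huisken} For $\zZ\in\Real^4$ and $t_0>0$, the quantity $F[(t_0-t)^{-1/2}(M_t-\zZ)]$ is non-increasing in $t<\min\{t_0,T\}$. It is constant on an interval only if these rescaled hypersurfaces are self-shrinkers there. In particular, $\lambda[M_t]$ is non-increasing.
\item[(F)] \cite{WhiteReg} There is a universal $\epsilon_0>0$ so that, for some $\zZ\in\Real^4$, one has $F[r^{-1}(M_{T-r^2}-\zZ)]\geq1+\epsilon_0$ for all $0<r<\sqrt T$.
\end{itemize}

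\subsection{Blow-up limits}
Let $\mathcal S$ be the set of integral $3$-varifolds $\Gamma$ in $\Real^4$ that are stationary for $F$ and satisfy
$$
F[\Gamma]>1\qquad\mbox{and}\qquad\lambda[\Gamma]<\lambda_2.
$$
All densities of $\Gamma\in\mathcal S$ are less than $\frac32$. Thus $\Gamma$ has multiplicity one, and we identify it with its support.

The usual dimension reduction \cite{Simon} shows that the singularities of $\Gamma$ are isolated. To recall it, a one-dimensional stationary integral cone of density less than $\frac32$ is a line. By Allard's theorem, a two-dimensional one in $\Real^3$ is then the cone over disjoint great circles, and so is a plane. Applying Allard's theorem again, each tangent cone of $\Gamma$ is smooth away from its vertex, and the blow-ups converge smoothly to it there. Hence $\sing\Gamma$ is closed and discrete. The regular part, $\reg\Gamma$, is dense in $\Gamma$ and satisfies \eqref{SSEqn}.

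\begin{prop}\label{CpctProp}
Fix $1<\Theta\leq\Lambda<\lambda_2$. Let $\{M^i_t\}_{-a_i\leq t<0}$, with $a_i\to\infty$, be classical flows of closed hypersurfaces of entropy at most $\Lambda$. Suppose that $F[(-t)^{-1/2}M^i_t]\to\Theta$ for each $t<0$. Then there is a $\Gamma\in\mathcal S$ so that a subsequence converges to $\{\sqrt{-t}\,\Gamma\}_{t<0}$. The convergence is smooth, with multiplicity one, in a space-time neighborhood of each regular point.
\end{prop}

\begin{proof}
This is the usual construction of tangent flows. By Brakke's compactness theorem \cite[7.1]{IlmanenER}, a subsequence converges to an integral Brakke flow of entropy at most $\Lambda$. The entropy bound controls the tails of the Gaussian integrals, so the monotone quantity of the limit about $(\OO,0)$ is identically $\Theta$. By the equality case of the monotonicity formula \cite{IlmanenSing,WhiteStrat}, the limit is $\sqrt{-t}\,\Gamma$, where $\Gamma$ is stationary for $F$ and $F[\Gamma]=\Theta$. Smooth convergence near regular points follows from \cite{WhiteReg}.
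\end{proof}

\section{Rigidity of Self-Shrinkers of Small Entropy}\label{RigiditySec}

Two possibly singular hypersurfaces \emph{cross} if they meet transversally at a point that is regular for both. Crossing persists under $C^1$-small perturbations near that point.

\begin{lem}\label{CrossLem}
If $\Gamma\in\mathcal S$, then $\reg\Gamma$ is connected and $A\not\equiv0$ on it. If $\Gamma,\Gamma'\in\mathcal S$ do not cross, then $\Gamma=\Gamma'$.
\end{lem}

\begin{proof}
Two distinct components of $\reg\Gamma$ would contradict Proposition \ref{FrankelProp}. So if $A\equiv0$, then $\Gamma$ lies in one hyperplane, contrary to $F[\Gamma]>1$.

Let $Z=\sing\Gamma\cup\sing\Gamma'$. The hypersurfaces $\Gamma\setminus Z$ and $\Gamma'\setminus Z$ are connected, and they meet by Proposition \ref{FrankelProp}. Near a common point, both are graphs over their common tangent plane. The difference of the two graphing functions solves a linear elliptic equation, and it has no nondegenerate zero as there is no crossing. By (D), the intersection is open in both hypersurfaces. It is also closed in both, so $\Gamma\setminus Z=\Gamma'\setminus Z$. Now take closures.
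\end{proof}

\begin{lem}\label{SignLem}
Let $\Gamma\in\mathcal S\setminus\{\Sph^3_*\}$, and let $w$ be either $H$ or $\yY\cdot\nN$ for some $\yY\in\Real^4$. If $w$ has no nondegenerate zero on $\reg\Gamma$, then $w\equiv0$.
\end{lem}

\begin{proof}
Suppose not. By \eqref{JacobiEqn}, (D) and connectedness, $w$ has no zero at all. Thus $f=|w|>0$ solves $\mathcal Lf+|A|^2f=cf$, where $c=\frac12$ if $w=H$ and $c=0$ otherwise. For $\eta\in C^\infty_c(\reg\Gamma)$, multiply by $\eta^2\Phi/f$ and integrate by parts to get
\begin{equation}\label{StabEqn}
\int_\Gamma(|A|^2-c)\eta^2\Phi=\int_\Gamma\left(2\eta\nabla\eta\cdot\nabla\log f-\eta^2|\nabla\log f|^2\right)\Phi\leq\int_\Gamma|\nabla\eta|^2\Phi.
\end{equation}
On blowing up at a point of $\Gamma$, the weight becomes constant and the term with $c$ scales away. So every tangent cone satisfies the hypothesis of (C) and is a hyperplane. By Allard's theorem, $\Gamma$ is smooth.

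If $c=0$, apply \eqref{StabEqn} to cutoffs with $\eta=1$ on $B_R$ and $|\nabla\eta|\leq1/R$. Letting $R\to\infty$ gives $A\equiv0$, contrary to Lemma \ref{CrossLem}. If $c=\frac12$, then $H>0$ for a suitable choice of normal. The entropy bound gives polynomial volume growth, so (A) applies. As $\lambda[\Gamma]<\lambda_2<\lambda_1$, it gives $\Gamma=\Sph^3_*$, which was excluded.
\end{proof}

Define the \emph{spine} of $\Gamma\in\mathcal S$ to be the linear space
$$
\ell(\Gamma)=\{(\yY,\tau)\in\Real^4\times\Real:\ \yY\cdot\nN\equiv0\mbox{ and }\tau H\equiv0\mbox{ on }\reg\Gamma\}.
$$
If $\yY\cdot\nN\equiv0$, then $\Gamma$ is invariant under translation along $\yY$. Indeed, a line parallel to $\yY$ that meets $\Gamma$ and misses the countable set $\sing\Gamma$ lies in $\Gamma$, and such lines fill a dense subset of $\Gamma$. The same argument with rays shows that $\Gamma$ is a cone if $H=\frac12\xX\cdot\nN\equiv0$.

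\begin{lem}\label{SpineLem}
If $\Gamma\in\mathcal S\setminus\{\Sph^3_*\}$, then $\ell(\Gamma)$ is contained in the time axis $\{\OO\}\times\Real$ or in a line of $\Real^4\times\{0\}$.
\end{lem}

\begin{proof}
Let $V=\{\yY:\yY\cdot\nN\equiv0\}$. We may assume $V\neq\{\OO\}$. Then $\sing\Gamma$ is discrete and invariant under translation along $V$, so it is empty. A smooth cone is flat, so $H\not\equiv0$ and $\ell(\Gamma)=V\times\{0\}$.

If $\dim V\geq2$, then $\Gamma=\gamma\times\Real^2$ for a connected plane curve $\gamma$. Differentiating \eqref{SSEqn} with respect to arclength gives $H'=\frac12(\xX\cdot\gamma')H$. As $H\not\equiv0$, it follows that $H$ has no zero, contrary to Lemma \ref{SignLem}.
\end{proof}

\begin{prop}\label{RigidProp}
Let $\Gamma\in\mathcal S\setminus\{\Sph^3_*\}$, $\Gamma'\in\mathcal S$ and $(\yY,\tau)\in\Real^4\times\Real$. Suppose that $\sqrt{-t}\,\Gamma$ and $\yY+\sqrt{\tau-t}\,\Gamma'$ do not cross for any $t<\min\{0,\tau\}$. Then they are equal for all such $t$, and $(\yY,\tau)\in\ell(\Gamma)$.
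\end{prop}

\begin{proof}
Rescaling by $\rho=(-t)^{-1/2}$ shows that $\Gamma$ does not cross
$$
\Gamma_\rho=\rho\yY+\sqrt{1+\rho^2\tau}\,\Gamma'
$$
for small $\rho>0$. Hence it does not cross $\Gamma_0=\Gamma'$, and $\Gamma'=\Gamma$ by Lemma \ref{CrossLem}.

Near a point of $\reg\Gamma$, the hypersurface $\Gamma_\rho$ is now the normal graph of a function $w_\rho$, and $w_\rho/\rho\to\yY\cdot\nN$ in $C^1$ as $\rho\to0$. A nondegenerate zero of $\yY\cdot\nN$ would produce one of $w_\rho$, that is, a crossing. So $\yY\cdot\nN\equiv0$ by Lemma \ref{SignLem}.

Consequently, $\Gamma_\rho=\sqrt{1+\rho^2\tau}\,\Gamma$ and $w_\rho/\rho^2\to\frac\tau2\xX\cdot\nN=\tau H$ in $C^1$. The same reasoning gives $\tau H\equiv0$, so $(\yY,\tau)\in\ell(\Gamma)$. Finally, $\Gamma$ is invariant under translation along $\yY$ and is a cone if $\tau\neq0$, so the two flows agree.
\end{proof}

\section{Singularities of the Parallel Flows}\label{SingSec}

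Throughout this section, $\Sigma\subset\Real^4$ is closed and $\lambda[\Sigma]<\Lambda<\lambda_2$. A diffeomorphism of $\Real^4$ that is $L$-bi-Lipschitz multiplies entropy by at most $L^6$, as one sees by changing variables in the Gaussian integrals. Moreover, $\Sigma^s$ is the image of $\Sigma$ under such a map with $L=1+O(|s|)$. We may therefore fix $I=[-\delta,\delta]$ so that the $\Sigma^s$, $s\in I$, are pairwise disjoint closed hypersurfaces of entropy at most $\Lambda$.

Let $\{\Sigma^s_t\}_{0\leq t<T(s)}$ be the maximal classical flow of $\Sigma^s$. By smooth dependence on initial data, $T$ is lower semicontinuous, $T_0=\min_IT$ is positive, and the flows depend smoothly on $(s,t)$ where $t<T(s)$. We write $|E|$ for the Lebesgue \emph{outer} measure of $E\subset I$.

\subsection{Curvature and swept volume}

\begin{lem}\label{VolLem}
There is a $C_0$ so that, for all $t\geq0$, $c>0$ and open $U\subset\Real^4$,
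$$
\left|\left\{s\in I:\ T(s)>t\mbox{ and }\int_{\Sigma^s_t\cap U}|A|\,d\mathcal H^3\geq c\right\}\right|\leq\frac{C_0}{c}\Vol(U).
$$
\end{lem}

\begin{proof}
Parameterize $\Sigma^s_t$ by $\xX(p,s,t)$, $p\in\Sigma$, with $\xX(p,s,0)=p+s\,\nN_\Sigma(p)$ and $\partial_t\xX=\mathbf H$. The spacing $u=\partial_s\xX\cdot\nN$ equals $1$ at $t=0$ and solves the linearized equation
$$
(\partial_t-\Delta)u=|A|^2u.
$$
In particular, $u\geq1$. Since $(\partial_t-\Delta)|A|^2=2|A|^4-2|\nabla A|^2$, the quotient $q=|A|^2/u^2$ satisfies
$$
(\partial_t-\Delta)q-2\nabla\log u\cdot\nabla q=-2|\nabla(A/u)|^2\leq0.
$$
By the maximum principle, $|A|\leq C_0u$, where $C_0=\max_{s\in I}\max_{\Sigma^s}|A|$.

For fixed $t$, the map $(p,s)\mapsto\xX(p,s,t)$ is injective on $\Sigma\times\{T>t\}$, because the flows are embedded and pairwise disjoint. It pulls the volume element back to $u\,d\mathcal H^3ds$. Hence
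$$
\int_{\{T>t\}}\int_{\Sigma^s_t\cap U}|A|\,d\mathcal H^3ds\leq C_0\int_{\{T>t\}}\int_{\Sigma^s_t\cap U}u\,d\mathcal H^3ds\leq C_0\Vol(U),
$$
and the lemma follows from Chebyshev's inequality.
\end{proof}

\subsection{Marked points}
For $0<r<\sqrt{T_0}$, set
$$
\theta(s,\zZ,r)=F\big[r^{-1}(\Sigma^s_{T(s)-r^2}-\zZ)\big]\qquad\mbox{and}\qquad\theta(s,r)=\max_{\zZ\in\Real^4}\theta(s,\zZ,r).
$$
Both are Borel functions of $s$ and, by (E), non-decreasing in $r$. Let $\Theta(s)=\lim_{r\to0}\theta(s,r)$. By (E) and (F), $1+\epsilon_0\leq\Theta(s)\leq\Lambda$. The sets $\{\zZ:\theta(s,\zZ,r)\geq\Theta(s)\}$ are non-empty, compact and nested, so we may choose a point $\zZ(s)$ in all of them. Then, for all $r$,
\begin{equation}\label{PinchEqn}
\Theta(s)\leq\theta(s,\zZ(s),r)\leq\theta(s,r).
\end{equation}
The \emph{marked point} of the flow of $\Sigma^s$ is $X(s)=(\zZ(s),T(s))$. We do not need $X$ to be measurable. Diameters in space-time are taken in the parabolic metric $\max\{|\zZ-\zZ'|,|t-t'|^{1/2}\}$.

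Let $N$ be the set of $s\in I$ for which no $\Sigma^s_t$ is strictly convex. It is closed, by smooth dependence. \emph{For the rest of this section, suppose that $|N|>0$.} By Egorov's theorem and monotonicity in $r$, there is an $S\subset N$ with $|S|>0$ so that
\begin{equation}\label{EgorovEqn}
\theta(s,r)\to\Theta(s)\mbox{ as $r\to0$, uniformly in $s\in S$.}
\end{equation}

\begin{lem}\label{BlowupLem}
If $s_i\in S$ and $r_i\to0$, then a subsequence of the flows
$$
M^i_t=r_i^{-1}\big(\Sigma^{s_i}_{T(s_i)+r_i^2t}-\zZ(s_i)\big)
$$
converges, as in Proposition \ref{CpctProp}, to $\sqrt{-t}\,\Gamma$ for some $\Gamma\in\mathcal S\setminus\{\Sph^3_*\}$.
\end{lem}

\begin{proof}
Pass to a subsequence with $\Theta(s_i)\to\Theta\in[1+\epsilon_0,\Lambda]$. By \eqref{PinchEqn} and \eqref{EgorovEqn},
$$
F[(-t)^{-1/2}M^i_t]=\theta(s_i,\zZ(s_i),r_i\sqrt{-t})\to\Theta
$$
for each $t<0$, so Proposition \ref{CpctProp} applies. If $\Gamma=\Sph^3_*$, then for large $i$ the connected hypersurface $M^i_{-1}$ is a $C^2$-small graph over $\Sph^3_*$. It is then strictly convex, contrary to $s_i\in N$.
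\end{proof}

\subsection{Flows with nearby marked points}

\begin{prop}\label{ClusterProp}
Let $r_i\to0$, and let $S_i\subset S$ be non-empty sets with $\diam X(S_i)\leq r_i$. After passing to a subsequence:
\begin{enumerate}
\item Each $S_i$ is the union of four sets whose images under $X$ have diameter at most $r_i/2$;
\item $|S_i|/r_i^2\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
Pick $s_i\in S_i$ and rescale about $X(s_i)$. That is, for $s\in S_i$, set
$$
M^{i,s}_t=\frac{\Sigma^s_{T(s_i)+r_i^2t}-\zZ(s_i)}{r_i}\qquad\mbox{and}\qquad
X_i(s)=\left(\frac{\zZ(s)-\zZ(s_i)}{r_i},\frac{T(s)-T(s_i)}{r_i^2}\right).
$$
The set $X_i(S_i)$ contains the origin and has diameter at most $1$. In particular, $M^{i,s}_{-4}$ is defined for all $s\in S_i$ once $i$ is large. By Lemma \ref{BlowupLem}, we may pass to a subsequence so that $M^{i,s_i}_t\to\sqrt{-t}\,\Gamma$ with $\Gamma\in\mathcal S\setminus\{\Sph^3_*\}$.

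We claim that, for every choice of $s_i'\in S_i$,
\begin{equation}\label{ClaimEqn}
\dist(X_i(s_i'),\ell(\Gamma))\to0\quad\mbox{and}\quad M^{i,s_i'}_{-4}\to2\Gamma\mbox{ smoothly near regular points.}
\end{equation}
Any subsequence has a further subsequence along which $X_i(s_i')$ converges to some $(\yY,\tau)$ with $|\tau|\leq1$. By Lemma \ref{BlowupLem} applied to $s_i'$, we may also assume that $M^{i,s_i'}_t\to\yY+\sqrt{\tau-t}\,\Gamma'$ with $\Gamma'\in\mathcal S$. The hypersurfaces $M^{i,s_i}_t$ and $M^{i,s_i'}_t$ are either disjoint or equal, so they do not cross. Hence their limits do not cross for $t<\min\{0,\tau\}$. Proposition \ref{RigidProp} gives $(\yY,\tau)\in\ell(\Gamma)$ and $\yY+\sqrt{\tau+4}\,\Gamma'=2\Gamma$, which proves \eqref{ClaimEqn}. As the $s_i'$ are arbitrary, \eqref{ClaimEqn} holds uniformly over $S_i$.

To prove (1), let $\ell\supset\ell(\Gamma)$ be a line given by Lemma \ref{SpineLem}. The orthogonal projection of $X_i(S_i)$ to $\ell$ lies in a segment of Euclidean length $1$. Cut this segment into four equal parts, and divide $X_i(S_i)$ accordingly. By \eqref{ClaimEqn}, the coordinates orthogonal to $\ell$ tend to $0$ uniformly. If $\ell$ is the time axis, each piece has spatial extent $o(1)$ and time extent at most $\frac14$. Otherwise, each piece has spatial extent at most $\frac14+o(1)$ and time extent $o(1)$. In both cases, the pieces have parabolic diameter at most $\frac12$ for large $i$.

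To prove (2), use Lemma \ref{CrossLem} to pick a closed coordinate ball $K\subset\reg(2\Gamma)$ with $c=\frac12\int_K|A|>0$. Let $U\subset\Real^4$ be an open neighborhood of $K$. By \eqref{ClaimEqn}, for large $i$ we have $\int_{M^{i,s}_{-4}\cap U}|A|\geq c$ for all $s\in S_i$. Set $t_i=T(s_i)-4r_i^2$ and $U_i=\zZ(s_i)+r_iU$. Undoing the rescaling gives
$$
\int_{\Sigma^s_{t_i}\cap U_i}|A|\,d\mathcal H^3\geq c\,r_i^2\quad\mbox{for all $s\in S_i$,}\qquad\mbox{while}\qquad\Vol(U_i)=r_i^4\Vol(U).
$$
By Lemma \ref{VolLem}, $\limsup_i|S_i|/r_i^2\leq C_0\Vol(U)/c$. As $K$ has zero volume in $\Real^4$, we can take $\Vol(U)$ arbitrarily small.
\end{proof}

\section{Proofs of the Main Theorems}\label{ProofSec}

\begin{proof}[Proof of Theorem \ref{GenericThm}]
In the notation of Section \ref{SingSec}, we must show that $|N|=0$. Suppose not, and set
$$
\omega(r)=\sup\{|E|:\ E\subset S,\ \diam X(E)\leq r\}.
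$$
Countably many sets of diameter at most $r$ cover space-time and $|S|>0$, so $0<\omega(r)\leq|I|$.

There is an $r_0>0$ so that $\omega(r)\leq4\,\omega(r/2)$ for all $r\leq r_0$. Otherwise, there would be $r_i\to0$ and $S_i\subset S$ with $\diam X(S_i)\leq r_i$ and $|S_i|>4\,\omega(r_i/2)$, contrary to Proposition \ref{ClusterProp}(1).

Now let $r_i=2^{-i}r_0$. By iteration, $\omega(r_i)/r_i^2\geq\omega(r_0)/r_0^2>0$. Choosing $S_i\subset S$ with $\diam X(S_i)\leq r_i$ and $|S_i|\geq\frac12\omega(r_i)$ contradicts Proposition \ref{ClusterProp}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
We first reduce to the case $\lambda[\Sigma]<\lambda_2$. Flow $\Sigma$ for a short time $t>0$. If $\lambda[\Sigma_t]<\lambda_2$, replace $\Sigma$ by $\Sigma_t$. Otherwise, $\lambda[\Sigma_t]=\lambda[\Sigma]=\lambda_2$. By (B), the supremum defining $\lambda[\Sigma_t]$ is attained, and so the corresponding quantity in (E) is constant on $[0,t]$. Thus, up to translation and dilation, $\Sigma$ is a self-shrinker. It is not $\Sph^3_*$, as $\lambda_3<\lambda_2$. By (B), we may replace it by a small normal graph of smaller entropy. Neither replacement changes the isotopy class.

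Theorem \ref{GenericThm} now gives $s$ and $t$ so that $\Sigma^s_t$ is strictly convex. The parallel hypersurfaces form an isotopy from $\Sigma$ to $\Sigma^s$, and the flow is an isotopy from $\Sigma^s$ to $\Sigma^s_t$. Finally, $\Sigma^s_t$ is a radial graph about any point that it encloses, and so it is isotopic to a round sphere.
\end{proof}

\begin{rem}
If one grants the results of \cite{MN} and \cite{BWTop}, as in \cite{BW} and \cite{CCMS2}, the argument is shorter still. Every $\Gamma\in\mathcal S$ is then smooth with trivial spine, so \eqref{ClaimEqn} shows that $X(S)$ is discrete. The distance between disjoint closed flows does not decrease, so $X$ is injective. Hence $S$ is countable, and neither Lemma \ref{VolLem} nor $\omega$ is needed.
\end{rem}

\appendix
\section{The Frankel Property}\label{FrankelApp}

The following is known. It can be deduced from the Frankel property in \cite{CCMS1} and Ilmanen's strong maximum principle \cite{IlmanenSMP}. We give a direct proof, which combines Frankel's second variation argument \cite{Frankel} with Ilmanen's device of localizing by a conformal change of metric.

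\begin{prop}\label{FrankelProp}
Let $Z\subset\Real^4$ be closed and discrete. If $M$ and $M'$ are non-empty, smooth, properly embedded hypersurfaces of $\Real^4\setminus Z$ that satisfy \eqref{SSEqn}, then $M\cap M'\neq\emptyset$.
\end{prop}

\begin{proof}
Suppose they are disjoint. Join them by a path $\gamma_0$ in $\Real^4\setminus Z$, and pick $R\geq4$ with $\gamma_0\subset B_R$. Let
$$
\phi=R^2-|\xX|^2-\epsilon\sum_{p\in Z\cap\bar B_R}|\xX-p|^{-1/2}.
$$
For a $3$-plane $P$, write $Q_P\phi=\tr_PD^2\phi-\frac12\xX\cdot D\phi+\frac12\phi$. With $\rho=|\xX-p|$, one computes on $B_R\setminus Z$ that
$$
Q_P(R^2-|\xX|^2)\geq\tfrac12R^2-6\geq2,\qquad
Q_P(-\rho^{-1/2})\geq\tfrac14\rho^{-5/2}-\tfrac R4\rho^{-3/2}-\tfrac12\rho^{-1/2}.
$$
The last expression is bounded below. So we may fix $\epsilon>0$ such that $\phi>0$ on $\gamma_0$ and $Q_P\phi>0$ on $W=\{\phi>0\}\subset B_R$ for every $P$.

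The set $\bar W$ is compact and misses $Z$. Hence $D\phi$ is bounded on it, and $M\cap\bar W$ and $M'\cap\bar W$ are a positive distance apart. It follows that curves in $W$ from $M$ to $M'$ with a given bound on the weighted length $\int\phi^{-1}$ stay in a compact subset of $W$. Thus some curve $\gamma:[0,l]\to W$ minimizes this length. It is smooth and meets $M$ and $M'$ orthogonally. Parameterized by Euclidean arclength, it satisfies
\begin{equation}\label{GeoEqn}
(\gamma'/\phi)'=-D\phi/\phi^2,\qquad\mbox{and so}\qquad(\xX\cdot\gamma'/\phi)'=(\phi-\xX\cdot D\phi)/\phi^2.
\end{equation}

Let $E_1,E_2,E_3$ be an orthonormal frame normal to $\gamma$ that is parallel in the normal bundle. By \eqref{GeoEqn}, $E_j'=(D_{E_j}\phi/\phi)\gamma'$. Vary $\gamma$ with velocity $E_j$, letting the endpoints move along geodesics of $M$ and $M'$ with acceleration $\mathbf a_j$. The second variation of the weighted length is
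$$
\int_0^l\Big(D^2(\phi^{-1})(E_j,E_j)+2D_{E_j}(\phi^{-1})\,\gamma'\cdot E_j'\Big)+\left[\frac{\mathbf a_j\cdot\gamma'}{\phi}\right]_0^l
=-\int_0^l\frac{D^2\phi(E_j,E_j)}{\phi^2}+\left[\frac{\mathbf a_j\cdot\gamma'}{\phi}\right]_0^l,
$$
and it is non-negative. At each endpoint, $\sum_j\mathbf a_j\cdot\gamma'=\mathbf H\cdot\gamma'=-\frac12\xX\cdot\gamma'$. Summing over $j$ and using \eqref{GeoEqn} gives
$$
0\leq-\int_0^l\phi^{-2}\,Q_{(\gamma')^\perp}\phi<0,
$$
which is a contradiction.
\end{proof}

\end{document}
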